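# The Curie Constant of Kagome Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature Curie law of nearest-neighbor kagome ice. Simulations have given $T\chi_r\approx 2.2$ for the in-plane susceptibility, while a Husimi tree gives $2$. We prove that in the infinite system, with all thermal defects included, $T\chi_r\to4\sqrt3/\pi=2.2053\ldots$ as $T\to0$, at every field on the magnetization plateau. Fluctuations of the topological sector alone give a different number, approximately $2.138$, on periodic cells whose side $L$ is a large multiple of three. We also obtain the crossover between the two values. It is a monotonic function of $zL^{7/4}$, where $z$ is the defect fugacity.

## 1. Introduction

A classical spin liquid breaks no symmetry, so its thermodynamic signatures must be found in its fluctuations. One of the simplest is the Curie constant. On cooling into a constrained manifold, $T\chi$ moves from its paramagnetic value to a second constant, which depends on correlations at all distances [1–3]. Kagome ice, the state of spin ice on its [111] plateau, is a natural place to compute this constant, since its ground states are the dimer coverings of the honeycomb lattice [4].

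Macdonald, Holdsworth and Melko [1] simulated this model and found $T\chi_r\approx2.2$ when the topological sector is free to fluctuate. Exact information is available once defects are forbidden. The curvature of the dimer free energy [4, 5] then corresponds to $T\chi_r=4\sqrt3/\pi$, and the winding numbers on a torus have a discrete Gaussian law [6].

Neither fact determines the susceptibility of a large sample at $T>0$. Any density of defects destroys the sectors and the algebraic correlations, and convergence of a free energy does not imply convergence of its second derivative. The defects have been modeled as a Coulomb gas [7], from which Otsuka *et al.* [8] argued for a Curie law using a one-particle approximation to sine-Gordon theory. One expects such a gas to obey the Stillinger–Lovett screening rule [9], which would restore the dimer value. To our knowledge this has not been proved for the spin model.

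In this paper we prove that Curie law. The upper bound uses reflection positivity in two lattice directions. For the lower bound we analyze a torus comparable in size to the spacing between defects, and compare it with the infinite system through a finite-size inequality that is uniform in temperature. The same analysis shows that the limits $T\to0$ and $L\to\infty$ do not commute.

## 2. Pseudospin Hamiltonian and Defect Strings

We take the Hamiltonian of [1],
$$H=J\sum_{\langle ij\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i,\qquad 0<h<4J .$$
The spins sit on the edges $e$ of a honeycomb lattice with periods $a_1=(1,0)$ and $a_2=(\frac12,\frac{\sqrt3}2)$, and cell area $A=\sqrt3/2$. The origin is a hexagon center. Let $\hat d_e$ be the unit vector from the black to the white end of $e$, equal to $(0,1)$ on vertical edges. On the periodic $L\times L$ cell,
$$T\chi_r=\frac{\langle \mathbf M^2\rangle}{3L^2},\qquad \mathbf M=\sum_e\sigma_e\hat d_e .$$

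**Theorem 1.** *For every $0<h<4J$,*
$$\lim_{T\to0}\ \lim_{L\to\infty}T\chi_r=\frac{4\sqrt3}{\pi}.$$

Call $e$ occupied if $n_e=(1-\sigma_e)/2$ equals one. A vertex with $k$ occupied edges has Boltzmann weight $f_k$, where
$$f_0=e^{-(4J-h)/T},\quad f_1=1,\quad f_2=e^{-h/T},\quad f_3=e^{-(4J+2h)/T}.$$
Its charge $q$ is $1-k$ if it is black and $k-1$ if it is white. The total charge is zero.

Shrink the lattice by $1/L$, so that the cell becomes the torus $\mathbb T$ with periods $a_1,a_2$. For a function $u$ that is periodic plus linear, let $\Delta_eu$ be its increment along $\hat d_e$, and put
$$X(u)=\sum_e(n_e-\tfrac13)\Delta_eu,\qquad \Psi(u)=\log\langle e^{X(u)}\rangle=\log\frac{Z(u)}{Z(0)} .$$
For periodic $u$ we have $X(u)=\sum_vq_vu(v)$. For the vertical coordinate we have $X(y)=-M_y/(2\sqrt3L)$. Threefold symmetry therefore gives
$$T\chi_r=4\sqrt3\,\kappa(T,L),\qquad \kappa(T,L)=A^{-1}\operatorname{Var}X(y). \tag{1}$$

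The inner limit in Theorem 1 follows from known results. The polynomial $\sum_k\binom3kf_kt^k$ has only negative real roots. By the Asano–Ruelle lemma, the partition function with any spins held fixed is then nonzero when occupied edges receive extra activities in a fixed complex neighborhood of $[0,1]$ [10]. Analytic continuation from zero activity shows that the influence of fixed spins decays exponentially, uniformly in the volume [11]. Thus each $T>0$ has a unique Gibbs state, and $\kappa(T)=\lim_L\kappa(T,L)$ exists. We must show that $\kappa(T)\to1/\pi$.

### Strings

At every temperature the model is exactly a planar bipartite monomer–dimer model. To see this, replace a vertex by three vertices of its color, each with monomer weight one and one outgoing leg. No other vertices will be allowed to be monomers.

Surround the three by a hexagon with alternating edge weights $1$ and $s$, whose vertices alternately receive the old legs and emit new ones. This multiplies the weights of $0,1,2,3$ occupied legs by
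$$1+s^3,\quad 1+s+s^2,\quad 1+s,\quad 1 .$$
Then insert a vertex on each leg, which interchanges occupied and empty. Performing these two steps twice multiplies the weights by a constant times $(g,1,1,g)$, where $g=(1-s+s^2)/(1+s+s^2)$ ranges over $[\frac13,1)$. Repetition produces $(e^{-4J/T},1,1,e^{-4J/T})$. Giving the honeycomb edges weight $f_2^2$ now reproduces $f_k$ up to a constant factor. The charge $q_v$ is the signed number of monomers at $v$, up to an additive constant.

Two independent copies of this model differ along closed loops and open paths, which we call strings. Each string $\gamma$ can be exchanged between the copies without changing the joint weight. If $\Delta_\gamma u$ is the increment of $u$ along $\gamma$, then $X(u)-X'(u)=\sum_\gamma\pm\Delta_\gamma u$ with independent fair signs. Hence
$$\operatorname{Var}X(u)=\frac12\Big\langle\sum_\gamma(\Delta_\gamma u)^2\Big\rangle,\qquad e^{\Psi(u)+\Psi(-u)}=\Big\langle\prod_\gamma\cosh\Delta_\gamma u\Big\rangle. \tag{2}$$
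These identities also hold in the presence of a background source.

### Two estimates uniform in temperature

**Lemma 1.** *If $u$ is periodic and even, with $|u|\le\eta$, then*
$$\tfrac12e^{-6\eta}\operatorname{Var}X(u)\le\Psi(u)\le\tfrac12e^{6\eta}\operatorname{Var}X(u).$$

*Proof.* Inversion exchanges the colors, so $\langle X(u)\rangle=0$. A monomer–dimer partition function is nonzero when its monomer weights have positive real part [12], and Hurwitz's theorem lets us set the forbidden weights to zero. Hence $\psi(t)=\Psi(tu)$ is analytic for $|\operatorname{Im}t|<\pi/(2\eta)$.

We use a reflection argument as in [13]. For $0<b_0<\pi/(4\eta)$, the function
$$\operatorname{Re}\psi(a+ib)-\operatorname{Re}\psi\big(a+i(2b_0-b)\big)$$
is bounded and harmonic on $0\le b\le b_0$. It is nonnegative at $b=0$ and vanishes at $b=b_0$, so it is nonnegative throughout. Differentiating at $b_0$ gives $\operatorname{Im}\psi'(a+ib_0)\ge0$.

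Write the Taylor coefficients of $\psi'$ at a real point as sine integrals of $\operatorname{Im}\psi'$ over a semicircle of radius $\pi/(4\eta)$. Since $|\sin2\theta|\le2\sin\theta$, we obtain $|\psi'''|\le(16\eta/\pi)\psi''$ on the real axis. Integration proves the lemma. ∎

Next, double the cell repeatedly, alternately along $a_1$ and $a_2$, keeping the source fixed. After $j$ doublings let $\Phi_j(u)=2^{-j}\log Z_j(u)$. Let $\ell_1,\ell_2$ be the linear functions dual to $a_1,a_2$.

**Lemma 2.** *$\Phi_j(u)$ decreases to a finite limit $\Phi_\infty(u)$. With $B=192$,*
$$\Phi_0(u)-\Phi_\infty(u)\le18+\tfrac12\max_i\big[\Psi(u+B\ell_i)+\Psi(u-B\ell_i)-2\Psi(u)\big].$$

*Proof.* Consider one doubling, $Z\to\tilde Z$. Let $\ell$ be linear, increasing by one along the period being doubled and by zero along the other. Projecting a matching of the double cover to the base shows that $\tilde Z/Z^2$ is the probability that no closed string has odd $\Delta_\gamma\ell$. This observation is due to Csikvári [14]. It gives monotonicity, and the weight of a single configuration bounds $\Phi_j$ below.

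To bound this probability from below, condition on the open strings and on the monomers common to both copies. What remains is a pair of independent dimer coverings of a toroidal graph $G'$. Let $Z'(\beta)$ be its partition function with the extra source $\beta\ell$, and let $\tilde Z'$ be that of its double cover at $\beta=0$.

Kasteleyn's formula writes $Z'(0)$ as half a signed sum of four determinants of signed adjacency matrices [15]. Choose the one of largest modulus, and call it $P(s)$ after adding the complex source $s\ell$. Then $|P|$ has period $2\pi i$, and
$$|P(0)|\ge\tfrac12Z'(0),\qquad |P(s)|\le Z'(\operatorname{Re}s),\qquad |P(it)P(it+i\pi)|\le\tilde Z'. \tag{3}$$
The last product is the modulus of a determinant on the double cover, which is bounded by the corresponding permanent.

Let $\Lambda$ be the affine function agreeing with $\log Z'$ at $\pm4$. Put
$$V(s)=\Lambda(\operatorname{Re}s)-\log|P(s)|,\qquad D'=\log\frac{Z'(4)Z'(-4)}{Z'(0)^2}.$$
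The function $V$ is superharmonic and nonnegative for $|\operatorname{Re}s|\le4$, and $V(0)\le D'/2+\log2$. Its average $\bar V(\beta)$ over an imaginary period is concave and nonnegative, so $\bar V(\beta)\ge\frac34\bar V(0)$ for $|\beta|\le1$.

The disc $|s|\le4$ contains the rectangle $[-1,1]\times[-\pi,\pi]$. The mean value inequality thus gives $16\pi V(0)\ge3\pi\bar V(0)$. Averaging the logarithm of the last inequality in (3), we find
$$-\log\big(\tilde Z'/Z'(0)^2\big)\le2\bar V(0)\le9+6D' .$$
Now $e^{D'}$ is the conditional mean of $\prod\cosh(4\Delta_\gamma\ell)$ over closed strings. Two applications of Jensen's inequality, together with (2), yield
$$-\log\frac{\tilde Z(u)}{Z(u)^2}\le9+6\log\frac{Z(u+4\ell)Z(u-4\ell)}{Z(u)^2}. \tag{4}$$

Define $\delta_j(\beta)=\max_i[\Phi_j(u+\beta\ell_i)+\Phi_j(u-\beta\ell_i)-2\Phi_j(u)]$ and $r_j=2^{-\lfloor j/2\rfloor}$. By (4) and convexity,
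$$\Phi_j-\Phi_{j+1}\le9\cdot2^{-j-1}+3\delta_j(4r_j)\le9\cdot2^{-j-1}+\frac{12r_j}{B}\delta_j(B).$$
Monotonicity gives $\delta_j(B)\le\delta_0(B)+2(\Phi_0-\Phi_\infty)$. Since $\sum r_j=4$, summation gives
$$\Phi_0-\Phi_\infty\le9+\tfrac14\delta_0(B)+\tfrac12(\Phi_0-\Phi_\infty).\qquad∎$$

## 3. Sector Fluctuations and the Finite-Size Crossover

Define a random field on $\mathbb T$, modulo $2\pi$, by
$$\phi(x)=\theta+\tilde\phi(x)+\mathbf w\cdot x .$$
The three terms are independent. The angle $\theta$ is uniform. The field $\tilde\phi$ is the zero-average Gaussian free field with covariance $\pi(-\Delta)^{-1}\sim-\frac12\log|x-x'|$. The vector $\mathbf w$ lies in the reciprocal lattice and has weight $e^{-A|\mathbf w|^2/2\pi}$.

Let $\phi_r(x)$ be the average of $\phi$ over the circle of radius $r$ about $x$, and let ${:}e^{i\phi}{:}=\lim_{r\to0}r^{-1/4}e^{i\phi_r}$. For a bounded activity $\zeta(x)\ge0$, let $\langle\cdot\rangle_\zeta$ denote the sine-Gordon measure obtained by weighting with $\exp(2\int\zeta\,{:}\cos\phi{:})$. No further renormalization is needed at this coupling [16].

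The effective defect fugacity of the spin model is
$$z=e^{-(4J-h)/T}+\tfrac32e^{-h/T}.$$
The following precise form of the Coulomb gas picture is derived in the Appendix. Norms and scalar products are those of $L^2(\mathbb T)$.

**Lemma 3.** *There is an absolute constant $c_0>0$ with the following property. Let $L\to\infty$ through multiples of three, with $c_0zL^{7/4}\to\zeta\in[0,\infty)$. If $u$ is periodic and Lipschitz, or if $u=by$, then*
$$\Psi(u)\to\frac{\|\nabla u\|^2}{2\pi}+\log\Big\langle\cos\frac{(\nabla u,\nabla\phi)}{\pi}\Big\rangle_\zeta. \tag{5}$$

We also need Ginibre's inequality [17]. If $\varphi$ is an integer multiple of $\theta$ plus a real linear functional of $(\tilde\phi,\mathbf w)$, then $\langle\cos\varphi\rangle_\zeta$ is nondecreasing in $\zeta(\cdot)$.

The usual proof allows for the windings. Write two copies of the free field as $\phi_+\pm\phi_-$. Given the class of $\mathbf w+\mathbf w'$ modulo twice the reciprocal lattice, $\phi_+$ and $\phi_-$ are independent and identically distributed. The covariance of $\cos\varphi$ and $\cos\phi(x)$ is a positive multiple of the free mean of
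$$\sin\varphi_+\sin\varphi_-\,\sin\phi_+(x)\sin\phi_-(x)\;e^{4\int\zeta\cos\phi_+\cos\phi_-}.$$
With a cutoff in place, expanding the exponential gives a sum of squares. The cutoff can then be removed.

**Theorem 2.** *In the limit of Lemma 3,*
$$T\chi_r\to\mathcal C(\zeta)=\frac{4\sqrt3}{\pi}\Big(1-\frac A{2\pi}\langle|\mathbf w|^2\rangle_\zeta\Big).$$
*The function $\mathcal C$ is nondecreasing and tends to $4\sqrt3/\pi$ as $\zeta\to\infty$. With $Q_{jk}=\frac{4\pi}{\sqrt3}(j^2+jk+k^2)$,*
$$\mathcal C(0)=\frac{4\sqrt3}{\pi}\left(1-\frac{\sum_{j,k\in\mathbb Z}Q_{jk}e^{-Q_{jk}}}{\sum_{j,k\in\mathbb Z}e^{-Q_{jk}}}\right)\approx2.138 .$$

The formula follows from (1) and (5) with $u=by$, since convergence of moment generating functions implies convergence of variances. Monotonicity is Ginibre's inequality with $\varphi\propto w_y$. The value $\mathcal C(0)$ can also be read off from [6]. The limit $\zeta\to\infty$ is proved at the end of the next section.

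## 4. Bounds on the Susceptibility

### Upper bound

We work in the infinite system with unit lattice constant and use reflection positivity [18]. Consider the square-integrable functions of one horizontal row of vertical edges. Let $\mathsf U$ be translation by $a_1$. Let $\mathsf Q$ be translation by $a_2$, followed by conditional expectation given the row.

The row separates the two half-planes and is a mirror line, so $\mathsf Q^*=\mathsf Q\mathsf U^{-1}$. There is therefore a joint spectral representation
$$\mathsf U=e^{ip},\qquad\mathsf Q=\lambda e^{ip/2},\qquad|p|\le\pi,\quad-1\le\lambda\le1 .$$

Let $F=n_e-n_{e'}$, where $e$ and $e'$ are the right and left slanted edges at a black vertex just below the row. Let $F_{s,t}$ be its translate by $sa_1+ta_2$, and define
$$S(k_1,k_2)=\sum_{s,t}e^{-i(k_1s+k_2t)}\langle FF_{s,t}\rangle .$$
Since $M_x=-\sqrt3\sum F_{s,t}$, we have $S(0,0)=2\sqrt3\,\kappa(T)$. If $F_-$ and $F_+$ are the conditional expectations of $F$ and $F_{0,1}$, the Markov property gives
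$$\langle FF_{s,t}\rangle=(F_-,\mathsf U^s\mathsf Q^{t-1}F_+),\qquad t\ge1. \tag{6}$$

Replace $F$ by the sum of $m$ consecutive horizontal translates. Reflection then gives $F_+=-F_-+O(1)$. Also $\mathsf UF_-=F_-+O(1)$ and $\|F_-\|^2=O(m)$. Dividing (6) by $m$ and letting $m\to\infty$ shows that
$$\sum_s\langle FF_{s,t}\rangle=-\int\lambda^{t-1}d\rho(\lambda),\qquad t\ge1,$$
for a positive measure $\rho$. Exponential decay places its support inside $(-1,1)$. Consequently
$$S(0,k)=\text{const}-2\int\frac{\cos k-\lambda}{1-2\lambda\cos k+\lambda^2}\,d\rho(\lambda)\ \ge\ S(0,0), \tag{7}$$
because the integrand increases with $\cos k$.

To take $T\to0$ on the line $k_1=0$, we use a second family of mirror lines. Choose a smooth probability density $g$ supported in $[1,2]$, and set $I_T(k_1)=\int g(k_2)S(k_1,k_2)\,dk_2$. Equation (6), with the roles of $a_1$ and $a_2$ exchanged, gives
$$I_T(k_1)=c_T+4\pi\operatorname{Re}\int\frac{g(p)e^{-ik_1}}{1-\lambda e^{i(p/2-k_1)}}\,d\mu(\lambda,p).$$
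Here $c_T$ is bounded and $\mu$ is a complex measure of total variation at most one. For $|k_1|\le\frac14$ the denominator has modulus at least $\sin\frac14$. Thus $I_T$ is bounded and Lipschitz on this interval, uniformly in $T$.

Any limit of the Gibbs states as $T\to0$ is a translation-invariant measure on dimer coverings. It has maximal entropy, by the variational principle and upper semicontinuity. This measure is unique and determinantal, with the inverse Kasteleyn matrix as kernel [19]. Its structure factor is
$$S_0(k)=\frac23-\int\frac{d^2p}{(2\pi)^2}R(p)R(p+k),\qquad R(p)=\frac{e^{ip_1}-1}{1+e^{ip_1}+e^{ip_2}} .$$
The integrable singularities of the two factors do not meet when $|k_1|\le\frac14$ and $1\le k_2\le2$, so $S_0$ is continuous there.

At $k_1=0$, the average over $p_2$ equals $-\tan^2(p_1/2)$ for $|p_1|<2\pi/3$ and vanishes otherwise. Hence $S_0(0,k_2)=2\sqrt3/\pi$. Weak convergence and the Lipschitz bound give $I_T(0)\to2\sqrt3/\pi$. By (7),
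$$\limsup_{T\to0}\kappa(T)\le1/\pi. \tag{8}$$

### Lower bound

Take a sequence $T\to0$ along which $\kappa(T)$ tends to $\kappa_*=\liminf\kappa(T)$. Choose sizes $L$, divisible by three, such that $\zeta\simeq c_0zL^{7/4}$ tends to infinity slowly. By a diagonal argument, we can arrange that the error in (5) tends to zero for each of the countably many test functions used below, and that $4\sqrt3\,\kappa(T,L)-\mathcal C(\zeta)\to0$. Unlabeled limits refer to this sequence.

Equation (5), convexity and threefold symmetry imply
$$\limsup\Psi(u)\le C\|\nabla u\|^2, \tag{9}$$
also when $u$ has a linear part.

Direct each open string at random, and let $\xi$ be a shortest vector on $\mathbb T$ joining its ends. Let $\nu_L(d\xi)$ be the mean number of such strings, divided by $2A$. By (2), $\int|\xi|^2d\nu_L\le2\kappa(T,L)$. After passing to a subsequence,
$$\xi\otimes\xi\,\nu_L\to\alpha\,\delta_0+\xi\otimes\xi\,\nu ,$$
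where $\alpha$ is a positive semidefinite matrix and $\int|\xi|^2d\nu<\infty$. The matrix $\alpha$ is the contribution of strings whose ends are close together on the scale of the torus. In particular,
$$\operatorname{tr}\alpha\le2\lim\kappa(T,L). \tag{10}$$
For smooth periodic $u$, translation invariance and (2) give
$$\lim\operatorname{Var}X(u)=\int\nabla u\cdot\alpha\nabla u+\int\|u(\cdot+\xi)-u\|^2\,\nu(d\xi). \tag{11}$$

**Step 1: $\alpha\le\kappa_*$ as a quadratic form.** Let $u=\eta\cos(k\cdot x)$, with $k\ne0$ a reciprocal vector of $\mathbb T$. On each cover of the cell, the sources $\cos(k\cdot x)$ and $\sin(k\cdot x)$ have equal variances once $L$ is large. By (2) and $|e^{it}-1|\le|t|$, their sum is at most $\operatorname{Var}X(k\cdot x)$. Lemma 1, applied after an even number of doublings, gives
$$\Phi_\infty(u)-\Phi_\infty(0)\le\tfrac12e^{6\eta}\kappa(T)\|\nabla u\|^2 .$$
Note that $\kappa(T)$ is the infinite-volume quantity.

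Since $\Psi(u)\ge0$, convexity gives
$$\Psi(u\pm B\ell_i)-\Psi(u)\le s^{-1}\Psi(u\pm sB\ell_i),\qquad s\ge1 .$$
Take $s=1+\|\nabla u\|$. By (9), the error term in Lemma 2 is at most $C(1+\|\nabla u\|)$ in the limit. Using $\Phi_\infty(0)\le\Phi_0(0)$, the lower bound of Lemma 1, and (11), we obtain
$$e^{-6\eta}\int\nabla u\cdot\alpha\nabla u\le e^{6\eta}\kappa_*\|\nabla u\|^2+C(1+\|\nabla u\|).$$
Let $|k|\to\infty$ in any fixed rational direction, and then let $\eta\to0$. This proves Step 1.

**Step 2: a Gaussian bound at small scales.** Let $u$ be radial, Lipschitz and compactly supported, and put $u^\epsilon=u(\cdot/\epsilon)$. We claim that
$$\limsup_{\epsilon\to0}\ \limsup\Psi(u^\epsilon)\le\tfrac14\operatorname{tr}\alpha\,\|\nabla u\|^2_{L^2(\mathbb R^2)}. \tag{12}$$

Suppose first that $u$ is a finite sum of smooth radial steps $u_i$, with $|u_i|\le\eta$ and with gradients supported in disjoint closed annuli, numbered outwards. For $u_i^\epsilon$ the last integrand in (11) is at most $C\min(|\xi|^2,\epsilon^2)$, so its integral vanishes as $\epsilon\to0$. Lemma 1 then gives (12) for each step, with an extra factor $e^{6\eta}$.

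The steps are asymptotically independent. The variable $Y_1=\exp X(u_1^\epsilon+\dots+u_i^\epsilon)$ depends only on the charges in a disc. By neutrality, $Y_2=\exp X(u_{i+1}^\epsilon)$ depends only on the charges outside a larger disc. Let $E$ be the event that an open string has an end in each of these regions. Then
$$\limsup\operatorname{Prob}(E)\le C\epsilon^2\,\nu(|\xi|\ge c\epsilon),$$
which tends to zero with $\epsilon$.

Outside $E$, exchanging all strings with an end in the inner disc swaps $Y_1$ with its copy $Y_1'$ and preserves $Y_2$ and $Y_2'$. Therefore
$$\operatorname{Cov}(Y_1,Y_2)=\tfrac12\big\langle(Y_1-Y_1')(Y_2-Y_2')\mathbf 1_E\big\rangle .$$
This tends to zero because (9) bounds the fourth moments. So $\Psi$ is asymptotically additive over the steps.

A general $u$ can be approximated by such a sum $u'$, with $\eta\le t$ and $\|\nabla(u-u')\|\le t$. Apply
$$\Psi(u)\le(1-t)\Psi\big(u'/(1-t)\big)+t\,\Psi\big((u-u')/t\big)$$
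to the rescaled functions. The last term is at most $Ct$ in the limit, by (9). Letting $t\to0$ proves (12).

**Step 3: $\operatorname{tr}\alpha\ge2/\pi$.** Take $u=\frac12\log_+[R/\max(|x|,r)]$ and write $\phi_r=\phi_r(0)$. Then
$$\|\nabla u^\epsilon\|^2=\tfrac\pi2\log(R/r),\qquad(\nabla u^\epsilon,\nabla\phi)/\pi=\phi_{\epsilon r}-\phi_{\epsilon R}.$$
Equations (5) and (12) give
$$\limsup_{\epsilon\to0}\ \limsup\langle\cos(\phi_{\epsilon r}-\phi_{\epsilon R})\rangle_\zeta\le(R/r)^{-\vartheta},\qquad\vartheta=\tfrac14-\tfrac\pi8\operatorname{tr}\alpha. \tag{13}$$

On the other hand, there is a $c>0$ such that
$$\langle\cos\phi_r\rangle_\zeta\ge c\qquad\text{for all small }r\text{ and all }\zeta\ge r^{-7/4}. \tag{14}$$
By Ginibre's inequality, it suffices to check this with activity $r^{-7/4}$ in the disc of radius $r$ and zero outside. Expand the numerator in the activity. Every term is nonnegative, since the sum over $\mathbf w$ is positive by Poisson summation. The first-order term is at least a constant times $r^{-7/4}\,r^2\,r^{-1/4}=1$. By the continuum limit of the permanent bound (A3), the denominator is at most
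$$\exp\Big(Cr^{-7/2}\iint_{|x|,|x'|<r}|x-x'|^{-1/2}\Big)\le C' .$$
This proves (14).

Apply the Cauchy–Schwarz inequality to the average of $e^{i\phi_r}$ over the radii $r=2\epsilon,4\epsilon,\dots,2^m\epsilon$. Equations (13) and (14) give
$$c^2\le m^{-2}\sum_{i,j=1}^m2^{-\vartheta|i-j|}\qquad\text{for every }m.$$
This forces $\vartheta\le0$ and proves Step 3.

Steps 1 and 3 give $\kappa_*\ge1/\pi$. Together with (8) and (1), this proves Theorem 1. Step 3 and (10) give $\lim_{\zeta\to\infty}\mathcal C(\zeta)\ge4\sqrt3/\pi$. The reverse inequality is immediate from the formula for $\mathcal C$, which completes Theorem 2. ∎

## 5. Discussion

The low-temperature Curie constant of nearest-neighbor kagome ice is $4\sqrt3/\pi$ throughout the plateau. It agrees with the estimate $2.2$ of [1] and exceeds the Husimi tree value by about ten percent.

The constant is distinct from the variance of the topological sector. A periodic cell without defects changes its magnetization only by changing its winding numbers. Their discreteness survives as $L\to\infty$, and lowers $T\chi_r$ by about three percent when three divides $L$. Defects remove this discreteness, and open strings then carry the whole response. The crossover occurs at $z\sim L^{-7/4}$, that is, at
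$$T\simeq\frac{4\min(h,\,4J-h)}{7\ln L}.$$

Our results concern equilibrium in the nearest-neighbor model. They give no rate of convergence as $T\to0$, and they do not address dipolar interactions or the time that local dynamics needs to change the sector.

## Appendix: Scaling Limit on the Torus

We prove Lemma 3 first for the ordinary honeycomb monomer–dimer model, with monomer weight $z$ and partition function $Z_L(z)$. The relation between form factors and vertex operators is familiar from the XX chain [20], and the monomer asymptotics on the square lattice are due to Dubédat [21]. We derive the version needed here, including uniform bounds.

### Transfer matrix

Regard empty vertical edges as particles. Without monomers, each particle moves by $\pm\frac12$ between rows, and we call this transfer matrix $\mathsf T_0$. A black monomer creates a particle and a white one removes it. With $S^\pm=\sum_xS_x^\pm$,
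$$\mathsf T_z=e^{zS^+}\mathsf T_0\,e^{zS^-},\qquad Z_L(z)=\operatorname{Tr}\mathsf T_z^L .$$
The matrix $\mathsf T_z$ is normal, since its adjoint differs from it by a horizontal translation.

The $N$-particle eigenvectors of $\mathsf T_0$ are Slater determinants $|K\rangle$, with $K\subset(\mathbb Z+\frac{N-1}2)\cap(-\frac L2,\frac L2]$. Their eigenvalues are $\prod_{k\in K}(1+e^{-2\pi ik/L})$, so the Fermi points are $\pm L/3$.

A low-lying state has $N=2L/3+n$ particles, a Fermi sea shifted by $j$, and excitations at its two ends labeled by partitions $\lambda$ and $\mu$. By the Euler–Maclaurin formula, the modulus of its eigenvalue is $\exp[Ls_0+(c-AE+o(1))/L]$, where $s_0$ and $c$ are constants and
$$E=2\pi\big(n^2/4+j^2+|\lambda|+|\mu|\big).$$
Its momentum on the unit circle is $2\pi(jN+|\lambda|-|\mu|)$.

### Matrix elements

Put $[x]=\sin(\pi x/L)$, and let $K=\{k_a\}$ and $K'=\{l_b\}$ have $N$ and $N+1$ elements. By the Cauchy–Binet formula, $\langle K|S_0^-|K'\rangle$ is, up to a phase, the determinant of $L^{-1}\cot(\pi(k_a-l_b)/L)$ bordered by a constant row $L^{-1/2}$. Cauchy's determinant gives
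$$\langle K|S_0^-|K'\rangle=\varepsilon_NL^{-N-1/2}\,\frac{\prod_{a<b}[k_a-k_b]\prod_{a<b}[l_a-l_b]}{\prod_{a,b}[k_a-l_b]}, \tag{A1}$$
where the phase $\varepsilon_N$ depends only on $N$. We draw three consequences.

*Normalization.* Let $\alpha_N>0$ be the value of (A1) between unshifted Fermi seas. Then
$$\frac{\alpha_{N+1}\alpha_{N-1}}{\alpha_N^2}=1-\frac{[1/2]^2}{[N+1/2]^2},\qquad\alpha_0=\alpha_{L-1}=L^{-1/2}.$$
Summing this second difference of $\log\alpha_N$ gives $\alpha_N\sim c_1L^{-1/4}$ for each fixed $n$, with $c_1>0$ independent of $n$.

*Limit.* Let $\omega_a=e^{2\pi ix_a/L}$ mark the particle positions, and let $p_m=\sum_a\omega_a^m$ for $m\ne0$. The state $(n,j,\lambda,\mu)$ has wave function
$$L^{-N/2}\prod_{a<b}|\omega_a-\omega_b|\ \Big(\prod_a\omega_a\Big)^j\chi_{\lambda\mu}(p),$$
where $\chi_{\lambda\mu}$ is a character of $U(N)$. Koike's formula [22] reads
$$\chi_{\lambda\mu}=\sum_\tau(-1)^{|\tau|}s_{\lambda/\tau}(\omega)\,s_{\mu/\tau'}(\bar\omega).$$
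It identifies $\chi_{\lambda\mu}$ as the Wick-ordered product of the Schur functions $s_\lambda\bar s_\mu$, for complex Gaussian variables with $\mathbb E|p_m|^2=|m|$. These states therefore form an orthonormal basis of the oscillator Fock space.

Take $K'$ in (A1) to be a Fermi sea. Shifting $K$ by $j$ multiplies the matrix element by $O(L^{-j^2})$. For $j=0$ the products telescope, and the ratio to $\alpha_N$ tends to
$$\prod_{\square\in\lambda}\frac{c(\square)-\frac12}{h(\square)}\ \prod_{\square\in\mu}\frac{c(\square)-\frac12}{h(\square)},$$
where $c(\square)$ and $h(\square)$ are the content and hook length. By the hook-content formula this is $\mathbb E\chi_{\lambda\mu}(p-\frac12)$.

The operator $S_0^-$ sends a polynomial factor $F(p)$ to $L^{-1/2}F(p+1)\prod_a|1-\omega_a|$. Expanding $\overline{G(p)}F(p+1)$ in characters, we obtain
$$\alpha_N^{-1}\langle G,j'|S_0^-|F,j\rangle\to\delta_{jj'}\,\mathbb E\big[\overline{G(p-\tfrac12)}\,F(p+\tfrac12)\big].$$
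This is the matrix element of the vertex operator $e^{-\frac12\sum\partial_m^*}e^{\frac12\sum\partial_m}$, where $\partial_m=\partial/\partial p_m$ and $[\partial_m,\partial_m^*]=1/|m|$.

*Domination.* Compare $K,K'$ with the Fermi seas $K_0,K_0'$ of the same parity, where $|K_0|=N_0\in\{2L/3,\,2L/3+1\}$. Suppose that they differ in $2r$ momenta. Let $\mathcal E$ be two plus the sum of the distances of these momenta from the nearest Fermi point. Then $r\le C\sqrt{\mathcal E}$.

By Sylvester's identity, the ratio of the two matrix elements is an $r\times r$ determinant. Its entries are the corresponding ratios of minors in which only two momenta change. By (A1), each entry has modulus
$$\frac{W(k)}{W(k')\,L\,|[k-k']|},\qquad W(k)=\frac{\prod_{k_0\in K_0}\{k-k_0\}}{\prod_{l\in K_0'}\{k-l\}},$$
where $\{x\}=|[x]|$ for $x\neq0$ and $\{0\}=1/L$.

The two seas interlace, and the second differences of $\log\{x\}$ are uniformly summable. Hence $W(k)\asymp(\{k-N_0/2\}\{k+N_0/2\})^{-1/2}$. Each entry is thus $O(\sqrt{\mathcal E})$, and the determinant is at most $e^{C\sqrt{\mathcal E}\log\mathcal E}$.

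There are $e^{O(\sqrt{\mathcal E})}$ states at this level, and propagation through $\delta L$ rows damps them by $Ce^{-c\delta\mathcal E}$. Dominated convergence therefore applies to any trace whose monomers lie at distinct rescaled heights.

### Monomer correlations

Place charges $q_a=\pm1$, with zero sum, at such points $(x_a,y_a)$. Write $n(y)=n+\sum_{y_a<y}q_a$. With the source $by$, the zero modes contribute
$$\sum_{n,j}(-1)^{nj}\exp\Big(-2\pi Aj^2+2\pi ij\sum_aq_ax_a-\int_0^A\big[\tfrac\pi2n(y)^2+b\,n(y)\big]dy\Big).$$
The sign comes from the half-period horizontal shift in $a_2$.

Poisson summation in $n$ produces the sum over $\mathbf w=(2\pi j,2\pi m/A)$, with $m\in\mathbb Z+j/2$. It also leaves the horizontal zero mode of the Coulomb energy. The Gaussian oscillator trace supplies the other Fourier modes of that energy. Relative to $Z_L(0)$, the weight of $2r$ monomers is thus asymptotic to
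$$(c_2L^{-1/4})^{2r}\,e^{\|\nabla u\|^2/2\pi}\ \mathbb E\Big[e^{-i(\nabla u,\nabla\phi)/\pi}\prod_a{:}e^{iq_a\phi(x_a,y_a)}{:}\Big], \tag{A2}$$
uniformly for separated heights. For periodic $u$, the same formula follows from the case $u=0$ by a Gaussian shift, since the source contributes $e^{\sum q_au(x_a,y_a)}$. Summing (A2) over positions and over $r$ gives (5), with $c_0=c_2/A$, provided that nearby rows and large $r$ are negligible.

### Nearby rows

Let $m(\mathcal B,\mathcal W)$ be the relative weight of black monomers at $\mathcal B$ and white monomers at $\mathcal W$. Superpose such a configuration on a dimer covering, and exchange the path starting at one black monomer. This path ends at a white monomer, and the exchange is injective. Iteration gives
$$m(\mathcal B,\mathcal W)\le\operatorname{perm}\big[m(v,v')\big]_{v\in\mathcal B,\,v'\in\mathcal W}. \tag{A3}$$
If $\Sigma_L=\sum m(v,v')$, the term with $2r$ monomers is therefore at most $(z^2\Sigma_L)^r/r!$.

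To bound $\Sigma_L$, let $L'\approx\delta L\le L/2$ be a multiple of three, and let $M=2^kL'$. Compute the $L\times M$ partition function in both directions, marking the circumference by a second subscript:
$$\operatorname{Tr}\mathsf T_{z,L}^M=\operatorname{Tr}\mathsf T_{z,M}^L\le\big(\operatorname{Tr}|\mathsf T_{z,M}|^{2L'}\big)^{L/2L'}\le Z_{L'}(z)^{ML/L'^2}.$$
The last trace belongs to the torus with periods $Ma_1$ and $2L'a_2-L'a_1$. This torus is an iterated double cover of the $L'\times L'$ cell, so the monotonicity argument of Lemma 2 applies. Letting $M\to\infty$, the Perron–Frobenius theorem and normality give
$$\|\mathsf T_{z,L}\|\le Z_{L'}(z)^{L/L'^2}.$$

Choose the auxiliary value $z^2=1/\Sigma_{L'}$. Then $Z_{L'}(z)\le Ce^{s_0L'^2}$, and so
$$\operatorname{Tr}\big(\mathsf T_z^t\,\mathsf T_0^{L-t}\big)\le\|\mathsf T_z\|^t\operatorname{Tr}|\mathsf T_0|^{L-t}\le CZ_L(0),\qquad t\le L'^2/L .$$
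The term of order $z^2$ shows that pairs in such a band contribute at most $C\Sigma_{L'}$ to $\Sigma_L$. All pairs within $\delta^2L/2$ rows of each other thus contribute at most $C\delta^{-2}\Sigma_{L'}$. Using (A2) for the remaining pairs,
$$L^{-7/2}\Sigma_L\le C_\delta+C\delta^{3/2}\,L'^{-7/2}\Sigma_{L'} .$$
Fixing a small $\delta$, induction gives $\Sigma_L=O(L^{7/2})$. For arbitrary small $\delta$, the nearby pairs then contribute $O(\delta^{3/2}L^{7/2})$.

Now use (A3) to bound all configurations with two monomers in nearby rows. If the two are paired in the permanent, the estimate just obtained applies. Otherwise translation invariance supplies a factor $O(\delta^2)$. The total relative weight is $O(\delta^{3/2})$ when $zL^{7/4}$ is bounded.

Sources do not affect these estimates. A periodic source multiplies each monomer by a bounded factor. The source $by$ can be commuted into such factors and a single factor $e^{-bAn}$ outside the band, which the trace absorbs. This proves Lemma 3 for the monomer–dimer model.

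### Return to the spins

For a lower bound on the spin partition function, start from a configuration of well-separated monomers. Leave each monomer empty, with weight $f_0$, or join it to one of its three neighbors, with weight $f_2/2$ for each choice. A doubly occupied vertex arises in at most two ways, so no spin configuration receives more than its true weight. This gives the separated part of the monomer–dimer sum, at fugacity $z(1+O(1/L))$.

For an upper bound, put $c=f_2/2$. Once $e^{-4J/T}\le\frac34$,
$$f_k\le f_0c^k+kc^{k-1},\qquad k=0,1,2,3 .$$
The right side lets each vertex select at most one occupied edge. It pays $f_0$ if it selects none, and $c$ for each other occupied edge.

Edges selected by both ends form a matching. Each unmatched vertex has total weight at most $(f_0+3c)(1+O(1/L))=z(1+O(1/L))$. Edges selected by neither end contribute at most $(1+2c^2)^{3L^2}$, which tends to one because $c=O(L^{-7/4})$.

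The two bounds have the same limit, and Lemma 3 follows. ∎
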